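\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Det}{Det}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\del}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathbb{H}}

\begin{document}
\title[A Wronskian proof of the quaternionic Pl\"ucker formula]{Quaternionic holomorphic geometry:\\ a Wronskian proof of the Pl\"ucker formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:introduction}
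Since the 19th century the Weierstrass points of an algebraic curve have been counted with a determinant. Let $H$ be an $(n+1)$-dimensional space of holomorphic sections of a complex line bundle of degree $d$ over a compact Riemann surface of genus $g$. The Wronskian of a basis of $H$ is a holomorphic section of a line bundle of degree $(n+1)(d+n(g-1))$, and its zeros are the Weierstrass points. Their weighted number $\ord H$ therefore equals that degree \cite[III.5]{FK}.

Ferus, Leschke, Pedit and Pinkall \cite[Theorem~4.7]{FLPP} found what becomes of this count for a quaternionic holomorphic line bundle $L$. Their \emph{quaternionic Pl\"ucker formula} reads
\[
\tfrac{1}{4\pi}(W(L)-W(L^{*}))=(n+1)(n(1-g)-d)+\ord H\,,
\]
where $W(L)$ is the Willmore energy of $L$ and $W(L^{*})$ is that of the dual curve of $H$. The dual curve is defined only off the Weierstrass points, and the finiteness of its energy is part of the assertion. The formula is the source of the bounds in \cite{FLPP} on Dirac eigenvalues and on the energy of harmonic tori.

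The original proof constructs a complex of holomorphic jet bundles, equips it with adapted connections and a canonical complex structure, and computes the residues of a singular connection. Leschke \cite{Leschke} gives a shorter argument when the canonical complex structure of the curve extends smoothly over the Weierstrass points, which need not happen. Schmidt \cite{Schmidt} and Ogilvie and Schmidt \cite[Chapter~8]{OS} take a different route. They apply one Darboux transformation for each section, dividing out zeros at every step. This division destroys the smoothness of the Hopf field, and they work in a function theory for square integrable Hopf fields which they develop first. In return they obtain the lower bound for $W(L)$ in that larger class. Our concern is the theorem of \cite{FLPP}, for smooth Hopf fields and arbitrary linear systems.

The purpose of this paper is to show that the determinant argument proves this theorem in full. In Section~\ref{sec:geometry} we recall that holomorphic sections of $L$ are locally the $\H$ valued solutions of
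\[
\delbar\psi=q\psi\,,
\]
where $q$ anticommutes with $i$, and that $4|q|^2$ is the Willmore integrand. We regard the Wronski matrix $(\del^k\psi_l)$ of a basis of $H$ as a \emph{real} matrix and let $\tau$ be its determinant. Where $\tau\neq 0$, the sections in $H$ satisfy an equation $\del^{n+1}\psi=c_n\del^n\psi+\dots+c_0\psi$. Applying $\delbar$ to it and comparing one coefficient, we find in Section~\ref{sec:wronskian} that
\[
\Delta\log\tau=8(|a|^2-|q|^2)\,,
\]
with $a$ the part of $c_n$ anticommuting with $i$. In Section~\ref{sec:Pluecker} we check that $4|a|^2$ is the Willmore integrand of the dual curve and that $\tau$ vanishes like $|z|^{4\ord_pH}$ at $p$. The Pl\"ucker formula is then Green's formula for $\log\tau$.

Thus neither jet bundles nor the canonical complex structure appear, and there is no induction over the linear system. The only object examined at a Weierstrass point is $\tau$, a real function which is \emph{smooth} there, so Taylor's theorem gives every estimate we need. We also do not have to quote a unique continuation theorem or prove a Carleman inequality: that holomorphic sections vanish to finite order follows from the case $n=0$ of the same identity. Beyond calculus we use only two standard facts about complex line bundles over Riemann surfaces. A $\delbar$-operator has local holomorphic frames, and the curvature of a hermitian metric integrates to $2\pi$ times the degree.

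Several of the ingredients have a history. Formulas which change a potential by a second logarithmic derivative of a Wronskian go back to Crum \cite{Crum}, and Wronskian formulas for iterated Darboux transformations are standard for the Davey--Stewartson equations \cite{MS,GM}. The identity above is of this kind, and we do not claim it as new in soliton theory. In effect it performs all the transformations of \cite{Schmidt,OS} at once. For $n=0$ it is the local form of the degree formula of Pedit and Pinkall \cite{PP}. The leading term of the Wronski matrix is computed as in the complex case and as in \cite[Lemma~4.9]{FLPP}. What we add is the observation that the real Wronskian alone carries the whole proof, including its analysis.

\section{Quaternionic holomorphic line bundles}\label{sec:geometry}
\subsection{Preliminaries}
We follow the conventions of \cite{FLPP}. Throughout, $M$ is a connected Riemann surface with canonical bundle $K$, and $*$ is precomposition of $1$-forms with the complex structure of $M$, so that $*dz=i\,dz$. Quaternions act on vectors from the right. All bundles and sections are smooth.

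\begin{definition}
Let $L$ be a quaternionic line bundle over $M$ with a quaternionic linear endomorphism $J$, $J^2=-1$. A \emph{holomorphic structure} is a quaternionic linear operator $D\colon\Gamma(L)\to\Omega^1(L)$ such that $*D=-JD$ and
\[
D(\psi\lambda)=(D\psi)\lambda+\tfrac12(\psi\,d\lambda+J\psi\,{*d\lambda})
\]
for all $\lambda\colon M\to\H$. Its kernel is denoted by $H^0(L)$, and a finite dimensional subspace $H\subset H^0(L)$ is a \emph{linear system}.
\end{definition}
The \emph{Hopf field} $Q=\tfrac12(D+JDJ)$ is a tensor anticommuting with $J$. The operator $D-Q$ commutes with $J$ and makes $E=\{\psi\in L\,;\,J\psi=\psi i\}$ a complex holomorphic line bundle. For compact $M$ one sets $\deg L=\deg E$. The \emph{Willmore energy} is
\[
W(L)=2\int_M\langle Q\wedge *Q\rangle\,,\qquad \langle\,\cdot\,\rangle=\tfrac14\trace_{\R}\,.
\]

\subsection{Holomorphic sections in a chart}
We split a quaternion as $b=b_++b_-$ with $b_+\in\C$ and $b_-\in\C j$. Then $b_-$ anticommutes with $i$, and $b_-^2=-|b_-|^2$. For an $\H$ valued function $f$ of $z=x+iy$ put
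\[
\del f=\tfrac12(f_x-if_y)\,,\qquad \delbar f=\tfrac12(f_x+if_y)\,.
\]
These operators commute with each other and with right multiplication by constants, and they preserve the splitting $\H=\C\oplus\C j$. We have $df=dz\,\del f+d\bar z\,\delbar f$ and $4\delbar\del=\Delta$. Moving $i$ past $b$ gives the product rules
\begin{equation}\label{eq:product}
\begin{aligned}
\del(bf)&=(\del b)f+b_+\del f+b_-\delbar f\,,\\
\delbar(bf)&=(\delbar b)f+b_+\delbar f+b_-\del f\,.
\end{aligned}
\end{equation}

By a \emph{chart} $(z,e)$ we mean a holomorphic coordinate $z$ together with a local holomorphic frame $e$ of $E$. Since $*Q=-JQ=QJ$, we have $Qe=-e\,d\bar z\,q$ for a $\C j$ valued function $q$. Hence, for $\H$ valued functions $\psi$,
\begin{equation}\label{eq:local_D}
D(e\psi)=e\,d\bar z\,(\delbar\psi-q\psi)\,.
\end{equation}
The values $Q_x$ and $Q_y$ of $Q$ on the coordinate fields both have square $-|q|^2$, so the Willmore integrand is
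\begin{equation}\label{eq:local_W}
2\langle Q\wedge *Q\rangle=-2\langle Q_x^2+Q_y^2\rangle\,dx\wedge dy=4|q|^2dx\wedge dy\,.
\end{equation}
Conversely, given any local frame with $Je=ei$ and any $\C j$ valued function $q$, formula \eqref{eq:local_D} defines a holomorphic structure with Willmore integrand \eqref{eq:local_W}.

In a chart we identify the section $e\psi$ with the function $\psi$. Holomorphic sections then become the solutions of
\begin{equation}\label{eq:holo}
\delbar\psi=q\psi\,.
\end{equation}

\section{The Wronskian}\label{sec:wronskian}
The calculations of this section take place in a fixed chart.

\subsection{The Wronskian identity}
For a solution of \eqref{eq:holo}, mixed derivatives can be traded for pure derivatives of lower order. We need to know only the complex part of the top coefficient.

\begin{lemma}\label{lem:mixed}
There are smooth $\H$ valued functions $r_{kl}$, $0\leq l\leq k$, such that every solution of \eqref{eq:holo} satisfies
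\[
\delbar\del^{k+1}\psi=\sum_{l=0}^{k}r_{kl}\,\del^l\psi\,,\qquad\text{where}\qquad (r_{kk})_+=-|q|^2\,.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:product} we have $\delbar\del\psi=\del(q\psi)=(\del q-|q|^2)\psi$, and $\del q$ lies in $\C j$. This is the case $k=0$. To pass from $k$ to $k+1$, apply $\del$ to each summand:
\[
\del(r_{kl}\,\del^l\psi)=(\del r_{kl})\,\del^l\psi+(r_{kl})_+\del^{l+1}\psi+(r_{kl})_-\delbar\del^l\psi\,.
\]
By \eqref{eq:holo} and the cases already proven, the last term is a combination of $\psi,\dots,\del^k\psi$. So $\del^{k+1}\psi$ appears only once, with coefficient $r_{k+1,k+1}=(r_{kk})_+=-|q|^2$.
\end{proof}

A quaternionic $(n+1)\times(n+1)$ matrix $B$ acts from the left on $\H^{n+1}=\R^{4n+4}$. We write $\Det B$ for the determinant of this real endomorphism. It is non-negative, because $B$ is complex linear with respect to right multiplication by $i$. If $B$ has complex entries then $\Det B=|\det B|^4$. The corresponding trace is $\trace_{\R}B=4\,\Re\sum_k B_{kk}$.

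\begin{definition}
The \emph{Wronski matrix} and the \emph{Wronskian} of solutions $\psi_0,\dots,\psi_n$ of \eqref{eq:holo} are
\[
F=(\del^k\psi_l)_{k,l=0,\dots,n}\qquad\text{and}\qquad\tau=\Det F\,,
\]
where $k$ numbers the rows.
\end{definition}
As a polynomial in the real components of $F$, the function $\tau$ is smooth. For $n=0$ it is $|\psi_0|^4$. On the open set $\tau>0$ the matrix $F$ is invertible, so there are unique smooth $\H$ valued functions $c_0,\dots,c_n$ with
\begin{equation}\label{eq:ode}
\del^{n+1}\psi=\sum_{k=0}^{n}c_k\,\del^k\psi
\end{equation}
for all $\psi$ in the span of $\psi_0,\dots,\psi_n$. We split the top coefficient as
\[
c_n=c+a\,,\qquad c\in\C\,,\quad a\in\C j\,.
\]
Differentiating $F$ row by row gives
\begin{equation}\label{eq:dF}
dF=(dz\,P+d\bar z\,R)\,F\,.
\end{equation}
Here $P$ has last row $(c_0,\dots,c_n)$, ones just above the diagonal, and zeros elsewhere. By \eqref{eq:holo} and Lemma~\ref{lem:mixed}, the matrix $R$ is lower triangular with diagonal $(q,0,\dots,0)$. In particular $R_{nn}\in\C j$, also when $n=0$.

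\begin{theorem}\label{thm:identity}
Wherever $\tau>0$ we have
\begin{equation}\label{eq:identity}
\Delta\log\tau=8(|a|^2-|q|^2)\,.
\end{equation}
\end{theorem}
\begin{proof}
Elements of $\C j$ have no real part, so \eqref{eq:dF} yields
\[
d\log\tau=\trace_{\R}(dF\,F^{-1})=4\,\Re(dz\,c_n+d\bar z\,q)=2(c\,dz+\bar c\,d\bar z)\,.
\]
Thus $\del\log\tau=2c$ and $\Delta\log\tau=8\,\delbar c$.

To find $\delbar c$ at a point $p$, take the solution $\psi$ in the span of $\psi_0,\dots,\psi_n$ with $\del^k\psi(p)=0$ for $k<n$ and $\del^n\psi(p)=1$. At $p$ it has $\del^{n+1}\psi=c_n$ and $\delbar\del^k\psi=R_{kn}$ for $k\leq n$, and $R_{kn}=0$ for $k<n$. Apply $\delbar$ to \eqref{eq:ode} and evaluate at $p$, using Lemma~\ref{lem:mixed} on the left and \eqref{eq:product} on the right. With $c_{-1}=0$ the result is
\[
r_{nn}=\delbar c_n+c\,R_{nn}+a\,c_n+(c_{n-1})_-\,.
\]
The second and fourth terms on the right lie in $\C j$, and $(a\,c_n)_+=a^2=-|a|^2$. The complex part of this equation is therefore $-|q|^2=\delbar c-|a|^2$.
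\end{proof}

\subsection{Zeros of holomorphic sections}
The next lemma is well known; see \cite{Carleman} and \cite[Lemma~3.9]{FLPP}. We derive it from the case $n=0$ of \eqref{eq:identity}, which shows that a solution of \eqref{eq:holo} satisfies
\begin{equation}\label{eq:subharmonic}
\Delta\log|\psi|\geq-2|q|^2\qquad\text{wherever}\quad\psi\neq0\,.
\end{equation}

\begin{lemma}\label{lem:zeros}
Let $\psi\in H^0(L)$ be non-trivial and $p\in M$. In a chart centered at $p$ we have
\[
\psi=z^m b+O(|z|^{m+1})
\]
for some integer $m=:\ord_p\psi\geq 0$ and some quaternion $b\neq0$.
\end{lemma}
\begin{proof}
Suppose that $\psi$ vanishes to infinite order at $p$. Take a closed disk $|z|\leq\rho$ in the chart, and a constant $C$ with $2C>|q|^2$ on this disk. For every $N\in\N$ the function
\[
w=|z/\rho|^{-N}\,|\psi|\,\exp(C|z|^2)\,,\qquad w(0)=0\,,
\]
is continuous on the disk. By \eqref{eq:subharmonic} we have $\Delta\log w>0$ wherever $w>0$, so $w$ has no positive interior maximum. Hence
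\[
|\psi(z)|\leq|z/\rho|^{N}\exp(C\rho^2)\max_{|\zeta|=\rho}|\psi(\zeta)|\,,
\]
and letting $N\to\infty$ shows that $\psi=0$ for $|z|<\rho$. The closed set of points where $\psi$ vanishes to infinite order is thus open. Since $M$ is connected and $\psi$ is non-trivial, this set is empty.

Let $u$ be the first non-zero homogeneous term in the Taylor expansion of $\psi$ at $p$, and $m$ its degree. The terms of degree $m-1$ in \eqref{eq:holo} give $\delbar u=0$, so that $u=z^mb$.
\end{proof}

\section{Quaternionic Pl\"ucker formula}\label{sec:Pluecker}
We now fix an $(n+1)$-dimensional linear system $H\subset H^0(L)$ and a basis of $H$, which in each chart has a Wronski matrix $F$ and a Wronskian $\tau$. If $(\tilde z,\tilde e)$ is a second chart, then $e=\tilde e h$ for a complex holomorphic function $h$. The function $\psi$ is replaced by $h\psi$, and $\del$ by $\frac{dz}{d\tilde z}\del$. Therefore
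\begin{equation}\label{eq:transition}
\tilde F=TF\,,\qquad T_{kk}=h\,\big(\tfrac{dz}{d\tilde z}\big)^k\,,
\end{equation}
with a complex lower triangular matrix $T$. Before integrating \eqref{eq:identity} we give the geometric meaning of the zeros of $\tau$ and of the coefficient $a$.

\subsection{Weierstrass points}
If two sections $\psi$ and $\psi'$ have leading terms $z^mb$ and $z^mb'$ at $p$, then $\psi'-\psi\,b^{-1}b'$ vanishes to higher order. So the subspaces $\{\psi\in H\,;\,\ord_p\psi\geq m\}$ lose at most one dimension each time $m$ increases by one, and by Lemma~\ref{lem:zeros} their intersection is zero. It follows that exactly $n+1$ orders $n_0<\dots<n_n$ occur at $p$, and that $H$ has a basis of the form
\begin{equation}\label{eq:basis}
\psi_l=z^{n_l}+O(|z|^{n_l+1})\,,\qquad l=0,\dots,n\,.
\end{equation}

\begin{definition}
The \emph{order} of $H$ at $p$ is $\ord_pH=\sum_{l=0}^n(n_l-l)$. The points where it is positive are the \emph{Weierstrass points} of $H$, and $M_0\subset M$ is their complement. We put $\ord H=\sum_{p\in M}\ord_pH$.
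\end{definition}

\begin{lemma}\label{lem:order}
Let $m=\ord_pH$. In a chart centered at $p$ we have
\[
\tau=\kappa\,|z|^{4m}+O(|z|^{4m+1})
\]
for a constant $\kappa>0$. In particular, the Weierstrass points are the zeros of $\tau$, and they are isolated.
\end{lemma}
\begin{proof}
A change of basis multiplies $F$ from the right by a constant invertible matrix, and $\tau$ by a positive constant. We may therefore use the basis \eqref{eq:basis}. The remainder in \eqref{eq:basis} is smooth, so its derivatives of order $k$ are $O(|z|^{n_l+1-k})$; for $k>n_l$ this holds simply because they are bounded. Hence
\[
z^k\,(\del^k\psi_l)\,z^{-n_l}=n_l(n_l-1)\cdots(n_l-k+1)+O(|z|)\,.
\]
The left hand sides are the entries of $\diag(z^k)\,F\diag(z^{-n_l})$, whose real determinant is $|z|^{-4m}\tau$. Row operations turn the integer matrix on the right into the Vandermonde matrix $(n_l^k)$, which is invertible since the $n_l$ are distinct. Thus $|z|^{-4m}\tau=\kappa+O(|z|)$ with $\kappa>0$.
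\end{proof}

\subsection{The dual curve}
The \emph{dual curve} of $H$ assigns to $p\in M_0$ the line
\[
H_0(p)=\{\psi\in H\,;\,\ord_p\psi\geq n\}\subset H\,.
\]
Identify $H$ with $\H^{n+1}$ by our basis, and let $v_0,\dots,v_n$ be the columns of $F^{-1}$. The last column $v=v_n$, evaluated at $p$, is the section $\psi$ with $\del^k\psi(p)=0$ for $k<n$ and $\del^n\psi(p)=1$. So $v$ is a smooth frame of $H_0$. By \eqref{eq:transition}, a change of chart multiplies $v$ from the right by the complex function $T_{nn}^{-1}$. Thus
\[
Jv=v\,i
\]
defines a complex structure on $H_0$ over all of $M_0$. It is the one obtained from $L$ through the isomorphism $H_0\cong K^nL$ which sends a section to its leading term.

Let $L^{*}=H_0^{-1}$ be the dual line bundle over $M_0$. Its quaternionic and complex structures are given by $(\alpha\lambda)(v)=\bar\lambda\,\alpha(v)$ and $(J\alpha)(v)=\alpha(Jv)$. The Willmore energy of the dual curve is, by definition, the Willmore energy $W(L^{*})\in[0,\infty]$ of the holomorphic structure in the following lemma; compare \cite[Theorem~2.3]{FLPP}.

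\begin{lemma}\label{lem:dual}
There is exactly one holomorphic structure on $L^{*}$ for which every linear form on $H$ restricts to a holomorphic section. Its Willmore integrand is $4|a|^2dx\wedge dy$.
\end{lemma}
\begin{proof}
By \eqref{eq:dF} we have $d(F^{-1})=-F^{-1}(dz\,P+d\bar z\,R)$. With $v_{-1}=0$, the last column of this equation says
\[
v_x=-v_{n-1}-v\,(c_n+R_{nn})\,,\qquad v_y=-v_{n-1}\,i-v\,i\,(c_n-R_{nn})\,.
\]
Since $ibi=b_--b_+$ for every quaternion $b$, and $R_{nn}\in\C j$, we get
\begin{equation}\label{eq:dual}
v_x+v_y\,i=-2\,v\,a\,.
\end{equation}
Let $e^{*}$ be the frame of $L^{*}$ with $e^{*}(v)=j$. It satisfies $Je^{*}=e^{*}i$, because $ji=\bar{i}j$. A linear form $\alpha$ on $H$ restricts to the section $e^{*}\chi$, where $\alpha(v)=\bar\chi j$. Applying $\alpha$ to \eqref{eq:dual} gives $\bar\chi_x-\bar\chi_y\,i=-2\bar\chi\,jaj^{-1}$, and after conjugation
\[
\delbar\chi=q^{*}\chi\,,\qquad q^{*}=jaj^{-1}\in\C j\,.
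\]
So $e^{*}$ and $q^{*}$ define, by \eqref{eq:local_D}, a local holomorphic structure with the required property. As $|q^{*}|=|a|$, its Willmore integrand \eqref{eq:local_W} is the stated one.

Two holomorphic structures with this property differ by a tensor which annihilates the restrictions of all linear forms. These restrictions span every fiber, so the tensor is zero. This proves uniqueness and shows that the local structures agree on overlaps.
\end{proof}

\begin{remark}
For comparison with \cite{FLPP}, note that \eqref{eq:dual}, read modulo $H_0$, is the condition $*\delta=\delta J$ on the derivative $\delta$ of $H_0$ which defines a holomorphic curve. In \cite[Theorem~4.7]{FLPP} the Willmore integrand of $L^{*}$ is written as $2\langle A\wedge *A\rangle$. There $A$ is the $S$-anticommuting part of $\frac12(d+*dS)$, where $S$ is a complex structure on $M_0\times H$ which extends $J$ and for which $A$ takes values in $H_0$. From \eqref{eq:dual} we read off $A_xv=-va$, so this expression also equals $4|a|^2dx\wedge dy$.
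\end{remark}

\subsection{The Pl\"ucker relation}
Both terms on the right of \eqref{eq:identity} are now recognized as Willmore integrands, and it remains to integrate.

\begin{theorem}[Ferus, Leschke, Pedit, Pinkall]\label{thm:Pluecker}
Suppose that $M$ is compact of genus $g$, that $L$ is a quaternionic holomorphic line bundle over $M$ with $\deg L=d$, and that $H\subset H^0(L)$ is any linear system of dimension $n+1\geq 1$. Then $W(L^{*})<\infty$ and
\[
\tfrac{1}{4\pi}(W(L)-W(L^{*}))=(n+1)(n(1-g)-d)+\ord H\,.
\]
\end{theorem}
\begin{proof}
Choose a hermitian metric on the complex holomorphic line bundle
\[
\Lambda=E^{n+1}K^{n(n+1)/2}\,,\qquad\deg\Lambda=(n+1)(d+n(g-1))\,.
\]
Each chart provides the holomorphic frame $s=e^{n+1}dz^{n(n+1)/2}$ of $\Lambda$. The curvature form $\Omega=-\Delta\log\|s\|\,dx\wedge dy$ has integral $2\pi\deg\Lambda$. By \eqref{eq:transition}, a change of chart gives $s=\tilde s\det T$ and $\tilde\tau=|\det T|^4\tau$. Hence
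\[
\sigma=\tau\,\|s\|^4
\]
is a smooth function on all of $M$. Let $\mu$ and $\mu^{*}$ be the Willmore integrands of $L$ and $L^{*}$. By Theorem~\ref{thm:identity}, formula \eqref{eq:local_W} and Lemma~\ref{lem:dual}, we have on $M_0$
\begin{equation}\label{eq:global}
\Delta\log\sigma\;dx\wedge dy=2(\mu^{*}-\mu)-4\,\Omega\,.
\end{equation}

By Lemma~\ref{lem:order} there are finitely many Weierstrass points. At one of order $m$ we have $\sigma=\kappa|z|^{4m}+O(|z|^{4m+1})$ for some $\kappa>0$. The remainder is smooth, since $|z|^{4m}$ is a polynomial, so its first derivatives are $O(|z|^{4m})$. In polar coordinates $(\rho,\theta)$ this gives
\[
\rho\,(\log\sigma)_\rho=4m+O(\rho)\,.
\]
Let $M_\epsilon$ be the complement of the coordinate disks of radius $\epsilon$ around the Weierstrass points $p$. Green's formula shows
\[
\int_{M_\epsilon}\Delta\log\sigma\;dx\wedge dy
=-\sum_p\int_0^{2\pi}\rho\,(\log\sigma)_\rho\big|_{\rho=\epsilon}\,d\theta
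=-8\pi\ord H+O(\epsilon)\,.
\]
The forms $\mu$ and $\Omega$ are smooth on $M$, so \eqref{eq:global} implies
\[
\lim_{\epsilon\to0}\int_{M_\epsilon}\mu^{*}=W(L)+4\pi(\deg\Lambda-\ord H)\,.
\]
Because $\mu^{*}\geq0$, the left hand side is $W(L^{*})$ by monotone convergence. This proves both assertions.
\end{proof}

Discarding $W(L^{*})$ leaves the inequality from which the eigenvalue and energy bounds of \cite{FLPP} are deduced.

\begin{corollary}
In the situation of Theorem~\ref{thm:Pluecker},
\[
\tfrac{1}{4\pi}W(L)\geq(n+1)(n(1-g)-d)+\ord H\,.
\]
Equality holds if and only if, in every chart on $M_0$, the coefficient $c_n$ in \eqref{eq:ode} is complex valued.
\end{corollary}

\begin{remark}
The Pl\"ucker formula for linear systems with monodromy \cite[Appendix~A]{BLPP} has the same proof. In that setting $H$ consists of holomorphic sections over the universal cover and is invariant under deck transformations. Such a transformation acts as a change of basis of $H$. It leaves the $c_k$ unchanged and multiplies $\sigma$ by a positive constant, so $\mu^{*}$ and $d\log\sigma$ still descend to $M_0$.
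\end{remark}

\end{document}
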